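\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}_{XY}(\alpha)}
\DeclareMathOperator{\Leb}{Leb}
\let\hat\widehat

\title{Semisupervised Inference Without Distance Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unlabeled data can improve regression when the regression function varies slowly along
paths of high density. Azizyan, Singh and Wasserman (2011) made this precise with a risk
bound for a kernel estimator built on an estimated density-sensitive distance. Their proof
compares the estimated distance with the true one and studies the boundary of the support
as a hypersurface. We make two contributions: (a) we give a short proof of their bound
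that needs neither step, only one nearest-point map and one Chernoff bound, and (b) we
give direct proofs of its two companions, the lower bound for supervised estimators and
the oracle inequality for adaptation. The new upper bound has a smaller bias term and
requires no smoothness of the density.
\end{abstract}

\section{Introduction}

A sample of unlabeled features reveals only the marginal density $p$, so it can help to
estimate a regression function $f$ only if the two are related. One way to relate them is
to ask that $f$ be smooth in a distance $D_\alpha$ that makes travel cheap where $p$ is
large \citep{SO}. Under this assumption \citet{ASW}, henceforth ASW, bound the risk of a
kernel estimator based on a plug-in distance $\hat D_{\alpha,m}$. This is their main
theorem. With a supervised lower bound, it shows that unlabeled data can reduce the risk
from order $1$ to order $1/n$.

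Their proof imports a two-sided uniform bound on the density estimate from \citet{SNZ} and
compares $\hat D_{\alpha,m}$ with $D_\alpha$ through a third distance. It then bounds the
area of the boundary of the support following \citet{GPVW}, passes from area to the volume
of a tube, and bounds geodesics on the boundary using \citet{NSW}. A covering-number risk
bound finishes the argument.

Most of this can be avoided. At the bandwidths that the theorem allows, the estimator is
essentially a cluster average. At a point $x$ it uses no label from outside the component
of the support that contains $x$, and away from the boundary it uses every label from
inside. The bias is therefore controlled by the diameter of a component, and the accuracy
of $\hat D_{\alpha,m}$ plays no role.

The contributions of this paper are as follows. (a) We prove the main theorem of ASW, for
the same estimator and the same range of parameters, from a lower bound on the density
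estimate and one geometric proposition. The proposition comes from projecting the support
onto its inner core: monotonicity of the projection bounds the mass near the boundary, and
continuity gives short paths. The only results quoted are Chernoff's inequality and a
basic property of the condition number. (b) We prove their other two theorems directly, so
that the whole comparison with supervised learning is self-contained.

\emph{Related Work.}
The journal paper \citet{ASW13} changes the distance and the distribution classes, and
again compares the estimated and true distances. Such comparisons also underlie
\citet{MJN} and \citet{TZ}. We know of no other proof of the theorem considered here. Our
individual tools have earlier sources. Learning on clusters estimated from unlabeled data
is the approach of \citet{Rig} and \citet{SNZ}. The volume estimate is a case of the
inequality of \citet{Kne} for parallel sets, which he also proved with a Lipschitz map.
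Packing bounds on the diameter appear in \citet{AL}, and the binomial calculation is from
Chapters 4 and 5 of \citet{GKKW}. The lower bound follows Assouad's method \citep{Tsy}. It
thickens the tendrils of \citet{ASW13} and controls their condition number by a ratio of
gradient to Hessian, as in Lemma 4.11 of \citet{Fed}. The exponential-moment argument for
adaptation is standard and goes back at least to \citet{Bar}.

\emph{Outline.}
Section~\ref{sec:def} describes the model. Section~\ref{sec:est} states the upper and
lower bounds, Section~\ref{sec:adap} treats adaptation, and Section~\ref{sec:disc}
comments on the argument. The main theorem is proved in Section~\ref{sec:proof}. The two
propositions it uses, and the remaining proofs, are in the appendix.

\section{Definitions}
\label{sec:def}

Write $B(x,r)$ for the open Euclidean ball and $v_d$ for the volume of the unit ball in
$\R^d$. The feature $X$ lies in a compact set $\mathcal X\subset\R^d$ and has law $P$ and
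density $p$. On $S=\{p>0\}$ we have $0<\lambda_0\le p\le\Lambda_0$, so that
$\Leb(S)\le1/\lambda_0$. The regression function $f(x)=\E[Y\mid X=x]$ satisfies
$|f|\le M$, and $\mathrm{Var}(Y\mid X)\le\sigma^2$. We observe $n$ labeled pairs
$(X_i,Y_i)$ and $m$ unlabeled points $X_i'$, all independent.

\textbf{Density-sensitive distance:} For $\alpha\ge0$ let
\[
D_\alpha(x_1,x_2)=\inf_\gamma\int_\gamma p^{-\alpha},
\]
where $\gamma$ runs over curves of finite length from $x_1$ to $x_2$ and the integral is
with respect to arc length.

\textbf{A1) Smoothness of $f$:} $|f(x_1)-f(x_2)|\le C_1D_\alpha(x_1,x_2)^\beta$ for all
$x_1,x_2\in\mathcal X$, where $C_1,\beta>0$.

\textbf{A2) Shape of the support:} $S$ has at most $K$ connected components and
\emph{condition number} at least $\tau_0$. That is, each point at distance less than
$\tau_0$ from $\partial S$ has a unique nearest point in $\partial S$. As in the proofs of
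ASW, $S$ is a compact domain, meaning that it is the closure of its
interior.\footnote{It suffices that $S$ be closed. If $S'$ is the closure of its interior,
the argument below gives two tangent balls at each point of $\partial S'$, the outer one
disjoint from $S$. Hence $S\setminus S'$ lies at distance at least $2\tau_0$ from $S'$. It
is a null set, since each of its points is touched by a ball outside $S$ and so is not a
density point. We may then replace $S$ by $S'$.}

Let $\cP$ be the class of these distributions. ASW also assume that $p$ is H\"older smooth
on $S$. Our upper bound does not use this, and our lower bound uses densities that are
constant on $S$, so both hold with or without it.

\textbf{Rolling balls:} A compact domain $S$ has condition number at least $\tau$ exactly
when, at each $z\in\partial S$, there are two open balls of radius $\tau$ tangent at $z$,
an \emph{inner} ball contained in $S$ and an \emph{outer} ball disjoint from $S$. This is
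classical, and we recall the reason. We quote one fact (\citealp[Theorem 4.8]{Fed};
\citealp[Proposition 1]{CFP}):
\begin{quote}
(F) If $A$ is compact and each point at distance less than $\tau$ from $A$ has a unique
nearest point in $A$, then every point outside $A$ lies in an open ball of radius $\tau$
that misses $A$.
\end{quote}
Apply (F) with $A=\partial S$ to points that approach $z$ from inside and from outside $S$.
Subsequential limits give the two balls, which are tangent because they are disjoint and
both touch $z$. Conversely, suppose the two balls exist, $z$ is a boundary point nearest
to $x$, and $0<\|x-z\|<\tau$. The ball $B(x,\|x-z\|)$ misses $\partial S$, so it misses one
of the two balls at $z$. Thus $x$ lies on the segment from $z$ to the center of the other
ball, and $z$ is its only nearest boundary point.

\section{Density-Sensitive Inference}
\label{sec:est}

Fix $c_2>0$, and put $h_m=c_2(\log^2m/m)^{1/d}$ and $\delta_m=2\sqrt d\,h_m$. The density
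estimate\footnote{ASW leave the normalization and $h_m$ implicit, and refer to \citet{SNZ}
for the density estimate. We take the bandwidth that matches their $\delta_m$. Other
kernels are covered by the remark after Proposition~\ref{prop:dens}.} is
\[
\hat p_m(x)=\frac{\#\{i:\|X_i'-x\|\le h_m\}}{mv_dh_m^d}.
\]
Let $\hat S=\{\hat p_m>0\}$. Deleting the points within $2\delta_m$ of its boundary leaves
$\hat A=\{x:B(x,2\delta_m)\subseteq\hat S\}$. Let $\hat D_{\alpha,m}(x_1,x_2)$ be the
infimum of $\int_\gamma\hat p_m^{-\alpha}$ over curves from $x_1$ to $x_2$ in $\hat A$,
with $\inf\emptyset=\infty$.

\textbf{Semisupervised kernel estimator:} For $0<h<\infty$, call $X_i$ a \emph{neighbor}
of $x$ if $\hat D_{\alpha,m}(x,X_i)\le h$. The estimate $\hat f_{h,\alpha}(x)$ is the
average label of the neighbors of $x$, and is $0$ if there are none.

For any estimator $\hat f$, write $\cE(\hat f)=\int(\hat f-f)^2\,dP$.

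\subsection{Upper bound for the semisupervised estimator}

\begin{thm}
\label{thm:ub}
Let $\epsilon_m=c_1(\log m)^{-1/2}$ with $c_1^2\ge8(d+3)\Lambda_0/(v_dc_2^d)$, and let
$L=6^d/(v_d\lambda_0\tau_0^{d-1})$. There is $m_0=m_0(d,c_1,c_2,\lambda_0)$ such that, if
$m\ge m_0$, $\tau_0>3\delta_m$ and $h\ge L/(\lambda_0-\epsilon_m)^\alpha$, then
\begin{equation}
\label{eq:ub}
\sup_{\cP}\E\,\cE(\hat f_{h,\alpha})\le
(M^2+\sigma^2)\Big(\frac1m+\frac{3d\Lambda_0}{\lambda_0}\frac{\delta_m}{\tau_0}\Big)
+C_1^2\Big(\frac{L}{\lambda_0^\alpha}\Big)^{2\beta}
+\frac{K(M^2/e+2\sigma^2)}n .
\end{equation}
In particular, let $c_3=1/\lambda_0$ and $c_4=6^d\max(1,C_1^{1/\beta})/(2v_d\lambda_0)$.
If also $h>2c_4/(\tau_0^{d-1}(\lambda_0-\epsilon_m)^\alpha)$, then the supremum is at most
\begin{equation}
\label{eq:asw}
(M^2+\sigma^2)\Big(\frac1m+3c_32^d\Lambda_0\frac{\delta_m}{\tau_0}\Big)
+\Big[h\Big(\frac{\lambda_0+\epsilon_m}{\lambda_0}\Big)^\alpha\Big]^{2\beta}
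+\frac{K(M^2/e+2\sigma^2)}n .
\end{equation}
\end{thm}

Section~\ref{sec:proof} contains the proof. The bound \eqref{eq:asw} is Theorem 1 of ASW,
without their assumption $\lambda_0>1+c_0$. Their derivation produces a factor $C_1^2$ in
the bias that their statement omits. We have absorbed it into $c_4$. If $c_4$ is to be free
of $C_1$, take $c_4=6^d/(2v_d\lambda_0)$, and \eqref{eq:ub} gives \eqref{eq:asw} with the
factor restored. The bias in \eqref{eq:ub} grows neither with $h$ nor with $\epsilon_m$.

\subsection{Lower bound for supervised estimators}

\begin{thm}
\label{thm:lb}
Assume $d\ge2$, $\alpha>0$, $K\ge2$, $\Lambda_0>1$ and $[0,1]^d\subseteq\mathcal X$. For
every $c_5>0$ there is $c=c(d,\Lambda_0,c_5)>0$ such that, for all large $n$ and all
$\tau_0\le c_5n^{-1/(d-1)}$,
\[
\inf_{\hat f}\sup_{\cP}\E\,\cE(\hat f)\ge cM^2,
\]
where $\hat f$ ranges over estimators that use only the labeled data.
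\end{thm}

This is Theorem 2 of ASW, with $c_5$ now arbitrary. The conditions on $K$, $\Lambda_0$ and
$\mathcal X$ are tacit there, since their densities are uniform on a proper subset of the
unit cube with two components.

To compare the two theorems, let $\lambda_0>1$, $\tau_0=n^{-1/(d-1)}$ and
$\alpha\ge(1+\frac1{2\beta})\log n/\log\lambda_0$, and take $m$ so large that
$\delta_m\le\tau_0/n$. Then $L=O(n)$ and \eqref{eq:ub} is $O(1/n)$, while every supervised
estimator has maximal risk $\Omega(1)$ on the same class.

The proof, given in the appendix, uses two slabs labeled $M$ and $-M$ with about $n$ thin
columns between them. Each column is joined to one of the slabs, and only a labeled point
in that column can reveal which.

\section{Adapting to the Density Sensitivity}
\label{sec:adap}

The parameters $\alpha$ and $h$ can be chosen from finite sets $\mathcal A$ and
$\mathcal H$ by validation. Train each $\hat f_{h,\alpha}$ on one sample and truncate it to
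$[-M,M]$. Let $(\hat h,\hat\alpha)$ minimize the squared error on an independent labeled
sample of size $n$. As in ASW, assume here that $Y=f(X)+\xi$ with $\xi\sim N(0,\sigma^2)$
independent of $X$.

\begin{thm}
\label{thm:cv}
If $t>0$ and $a=2t(M^2+\sigma^2)<1$, then
\[
\E\,\cE(\hat f_{\hat h,\hat\alpha})\le\frac1{1-a}
\Big[\min_{\alpha\in\mathcal A,\,h\in\mathcal H}\E\,\cE(\hat f_{h,\alpha})
+\frac{\log(|\mathcal A||\mathcal H|)}{nt}\Big].
\]
\end{thm}

The proof is in the appendix. The result implies Theorem 3 of ASW, which has a smaller
range of $t$, a larger $a$, and two further positive terms that depend on a confidence
level.

\section{Discussion}
\label{sec:disc}

The gain from unlabeled data in Theorem~\ref{thm:ub} comes from learning the components of
the support. The density estimate has only to be large enough inside $S$, and to vanish a
short distance outside it. This is why neither smoothness of $p$ nor an upper bound on
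$\hat p_m$ is needed. For bandwidths below the range of the theorem the accuracy of
$\hat D_{\alpha,m}$ does matter, and our argument says nothing about that case.

The new proofs also avoid two gaps in the original ones. ASW apply their diameter bound to
a shrunken support whose condition number is only known to be $\tau_0-3\delta_m$, but they
use it with $\tau_0$. Proposition~\ref{prop:geom} gives a single bound for all the
shrunken supports that we need. Their lower bound rescales a bump in $d-1$ of the $d$
directions, which does not scale its condition number linearly. Our construction is
rescaled equally in all directions.

\section{Proof of Theorem~\ref{thm:ub}}
\label{sec:proof}

For $r\ge0$ let $S_r=\{x\in S:B(x,r)\subseteq S\}$. The appendix proves two facts.
Proposition~\ref{prop:geom} says that, for $r\le5\tau_0/6$, we have
$P(S\setminus S_r)\le d\Lambda_0r/(\lambda_0\tau_0)$, and that points of $S_r$ in the same
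component of $S$ are joined in $S_r$ by a path of length at most $L$.
Proposition~\ref{prop:dens} says that the event
\[
\mathcal G=\{\text{all }X_i'\in S,\text{ and }
\hat p_m\ge\lambda_0-\epsilon_m>0\text{ on }S_{h_m}\}
\]
has probability at least $1-1/(4m)$.

\begin{proof}
Put $r=5\delta_m/2$, so that $r<5\tau_0/6$, and fix an unlabeled sample in $\mathcal G$.
We claim that
\begin{equation}
\label{eq:incl}
S_r\subseteq\hat A\subseteq S .
\end{equation}
Since $h_m\le\delta_m/2$, each $x\in S_r$ has
$B(x,2\delta_m)\subseteq S_{h_m}\subseteq\hat S$. This is the first inclusion. If
$x\notin S$, then by (F) it lies in a ball of radius $\tau_0$ disjoint from $S$. Moving
$x$ by at most $\delta_m$ toward the center of this ball, we reach a point at distance at
least $\delta_m>h_m$ from $S$. There $\hat p_m=0$, so $x\notin\hat A$.

The inclusions tell us which points are neighbors of a given $x\in S$.
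\begin{enumerate}
\item[(i)] A neighbor $X_i$ is joined to $x$ by a curve in $\hat A\subseteq S$, so it lies
in the same component as $x$. Proposition~\ref{prop:geom} for $S_0=S$ gives
$D_\alpha(x,X_i)\le L/\lambda_0^\alpha$. Hence
$|f(X_i)-f(x)|\le b:=C_1(L/\lambda_0^\alpha)^\beta$.
\item[(ii)] If $x$ and $X_i$ lie in $S_r$ and in the same component of $S$, then $X_i$ is
a neighbor of $x$. Indeed, they are joined by a path of length at most $L$ in
$S_r\subseteq\hat A$, and its cost is at most $L/(\lambda_0-\epsilon_m)^\alpha\le h$.
\end{enumerate}

Let $N$ be the number of neighbors of $x$. Given the features, $\hat f_{h,\alpha}(x)$ is
either $0$ or an average of $N$ independent labels. By (i),
\begin{equation}
\label{eq:point}
\E\big[(\hat f_{h,\alpha}(x)-f(x))^2\mid X_1,\dots,X_n\big]
\le b^2+M^2I(N=0)+\frac{\sigma^2}{\max(N,1)} .
\end{equation}
For $x\in S\setminus S_r$ we bound this by $b^2+M^2+\sigma^2$. The components of $S$ cut
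$S_r$ into at most $K$ pieces. If $x$ lies in a piece of probability $q>0$, then (ii) shows
that $N$ is at least the number $N'\sim\mathrm{Bin}(n,q)$ of labeled points in that piece.
Therefore
\[
\Pr(N=0)\le e^{-nq}\le\frac1{enq},\qquad
\E\frac1{\max(N,1)}\le\E\frac2{N'+1}=2\int_0^1(1-q+qu)^n\,du\le\frac2{nq}.
\]
Integrating over the piece cancels the factor $1/q$. Summing over the pieces, we find that
the risk given the unlabeled sample is at most
\[
b^2+(M^2+\sigma^2)P(S\setminus S_r)+\frac{K(M^2/e+2\sigma^2)}n ,
\]
and $P(S\setminus S_r)\le3d\Lambda_0\delta_m/(\lambda_0\tau_0)$.

Outside $\mathcal G$, the left side of \eqref{eq:point} is still at most
$(2M)^2+\sigma^2$. This event therefore contributes at most $(M^2+\sigma^2)/m$, which
proves \eqref{eq:ub}. Finally, $d\le2^d$, and the condition on $h$ in \eqref{eq:asw} gives
$b\le h^\beta$. So \eqref{eq:asw} follows.
\end{proof}

\begin{thebibliography}{99}

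\bibitem[Aamari and Levrard(2018)]{AL}
E.~Aamari and C.~Levrard. Stability and minimax optimality of tangential Delaunay
complexes for manifold reconstruction. \emph{Discrete Comput. Geom.}, 59:923--971, 2018.

\bibitem[Azizyan et~al.(2011)]{ASW}
M.~Azizyan, A.~Singh and L.~Wasserman. Adaptive semisupervised inference.
arXiv:1111.6410, 2011.

\bibitem[Azizyan et~al.(2013)]{ASW13}
M.~Azizyan, A.~Singh and L.~Wasserman. Density-sensitive semisupervised inference.
\emph{Ann. Statist.}, 41:751--771, 2013.

\bibitem[Barron(1991)]{Bar}
A.~R. Barron. Complexity regularization with application to artificial neural networks.
In \emph{Nonparametric Functional Estimation and Related Topics}, 561--576. Kluwer, 1991.

\bibitem[Cuevas et~al.(2012)]{CFP}
A.~Cuevas, R.~Fraiman and B.~Pateiro-L\'opez. On statistical properties of sets fulfilling
rolling-type conditions. \emph{Adv. Appl. Probab.}, 44:311--329, 2012.

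\bibitem[Federer(1959)]{Fed}
H.~Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.}, 93:418--491, 1959.

\bibitem[Genovese et~al.(2012)]{GPVW}
C.~Genovese, M.~Perone-Pacifico, I.~Verdinelli and L.~Wasserman. Minimax manifold
estimation. \emph{J. Mach. Learn. Res.}, 13:1263--1291, 2012.

\bibitem[Gy\"orfi et~al.(2002)]{GKKW}
L.~Gy\"orfi, M.~Kohler, A.~Krzy\.zak and H.~Walk. \emph{A Distribution-Free Theory of
Nonparametric Regression}. Springer, 2002.

\bibitem[Kneser(1951)]{Kne}
M.~Kneser. \"Uber den Rand von Parallelk\"orpern. \emph{Math. Nachr.}, 5:241--251, 1951.

\bibitem[Moscovich et~al.(2017)]{MJN}
A.~Moscovich, A.~Jaffe and B.~Nadler. Minimax-optimal semi-supervised regression on
unknown manifolds. In \emph{AISTATS}, 2017.

\bibitem[Niyogi et~al.(2008)]{NSW}
P.~Niyogi, S.~Smale and S.~Weinberger. Finding the homology of submanifolds with high
confidence from random samples. \emph{Discrete Comput. Geom.}, 39:419--441, 2008.

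\bibitem[Rigollet(2007)]{Rig}
P.~Rigollet. Generalization error bounds in semi-supervised classification under the
cluster assumption. \emph{J. Mach. Learn. Res.}, 8:1369--1392, 2007.

\bibitem[Sajama and Orlitsky(2005)]{SO}
Sajama and A.~Orlitsky. Estimating and computing density based distance metrics. In
\emph{ICML}, 2005.

\bibitem[Singh et~al.(2008)]{SNZ}
A.~Singh, R.~Nowak and X.~Zhu. Unlabeled data: Now it helps, now it doesn't. In
\emph{NIPS}, 1513--1520, 2008.

\bibitem[Tan and Zang(2026)]{TZ}
R.~Tan and Y.~Zang. High-dimensional semi-supervised classification via the Fermat
distance. arXiv:2604.23573, 2026.

\bibitem[Tsybakov(2009)]{Tsy}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\section*{Appendix}

\noindent\textbf{Two propositions for Theorem~\ref{thm:ub}}\quad
The first contains all of the geometry.

\begin{prop}
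\label{prop:geom}
Let $0\le r\le5\tau_0/6$.
\begin{enumerate}
\item[(a)] $P(S\setminus S_r)\le d\Lambda_0r/(\lambda_0\tau_0)$.
\item[(b)] Any two points of $S_r$ in the same component of $S$ are joined by a path in
$S_r$ of length at most $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\tau=\tau_0$. We first show that each $x\in S$ has a unique nearest point $\phi(x)$
in the core $S_\tau$. For $x\notin S_\tau$, let $z$ be its nearest boundary point, and let
$c$ and $o$ be the centers of the inner and outer balls at $z$. As noted in
Section~\ref{sec:def}, $x$ lies on the segment $[z,c]$. The core misses $B(o,2\tau)$, and
this ball contains the closed ball about $x$ through $c$, except for $c$ itself. Since
$c\in S_\tau$, we have $\phi(x)=c$ and $\|x-\phi(x)\|=\tau-\|x-z\|$. Uniqueness and
compactness make $\phi$ continuous. Moreover,
\begin{equation}
\label{eq:core}
S_r=\{x:\mathrm{dist}(x,S_\tau)\le\tau-r\},
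\end{equation}
where $\subseteq$ follows from the formula for $\|x-\phi(x)\|$ and $\supseteq$ from the
triangle inequality.

(a) Let $\theta=1-r/\tau$ and $T(x)=\theta x+(1-\theta)\phi(x)$. By \eqref{eq:core}, $T$
maps $S$ into $S_r$. Adding the inequality $\|x-\phi(x)\|^2\le\|x-\phi(y)\|^2$ to the one
with $x$ and $y$ exchanged gives $\langle\phi(x)-\phi(y),x-y\rangle\ge0$. Hence
$\|T(x)-T(y)\|\ge\theta\|x-y\|$. So $S$ is the image of a subset of $S_r$ under the
$(1/\theta)$-Lipschitz map $T^{-1}$, and $\Leb(S_r)\ge\theta^d\Leb(S)$. It follows that
\[
P(S\setminus S_r)\le\Lambda_0(1-\theta^d)\Leb(S)\le\frac{d\Lambda_0r}{\lambda_0\tau}.
\]

(b) Let $x,y\in S_r$ lie in one component of $S$. The image of this component under $\phi$
is connected, so there is a chain $\phi(x)=x_0,\dots,x_k=\phi(y)$ in $S_\tau$ with steps
shorter than $\tau/3$. Take $k$ minimal. Then nonconsecutive points are at least $\tau/3$
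apart, so the balls $B(x_{2i},\tau/6)\subseteq S$ are disjoint. Comparing volumes gives
$(k/2)v_d(\tau/6)^d\le1/\lambda_0$, that is, $k\le2L/\tau$. Since $S$ contains a ball of
radius $\tau$, we also have $\tau\le L/6^d$. The polygon $x,x_0,\dots,x_k,y$ therefore has
length at most $2\tau+k\tau/3\le L$. It stays within $\tau-r$ of the core, because
$\tau/6\le\tau-r$, so it lies in $S_r$ by \eqref{eq:core}.
\end{proof}

\begin{prop}
\label{prop:dens}
For $m\ge m_0(d,c_1,c_2,\lambda_0)$, with probability at least $1-1/(4m)$, we have
$\hat p_m\ge\lambda_0-\epsilon_m>0$ on $S_{h_m}$.
\end{prop}

\begin{proof}
Put $W=mv_dh_m^d=v_dc_2^d\log^2m$, and take a maximal $(h_m/m)$-separated subset of
$S_{h_m}$. Comparing volumes, it has at most $2^dm^{d+1}/(\lambda_0W)\le m^{d+1}$ points
for large $m$. For each such point $z$, let $N_z$ count the unlabeled points in
$B(z,(1-1/m)h_m)\subseteq S$. Every $x\in S_{h_m}$ is within $h_m/m$ of some $z$, and then
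$\hat p_m(x)\ge N_z/W$. For large $m$ we have $\epsilon_m<\lambda_0$ and
\[
\Lambda_0\ge\E N_z/W\ge\lambda_0(1-d/m)\ge\lambda_0-\epsilon_m/2 .
\]
Chernoff's inequality states that $\Pr(N\le\E N-u)\le\exp(-u^2/(2\E N))$ for $u>0$, when
$N$ is a sum of independent $[0,1]$-valued variables. Hence
\[
\Pr(N_z/W<\lambda_0-\epsilon_m)\le\exp\Big(-\frac{W\epsilon_m^2}{8\Lambda_0}\Big)
\le m^{-(d+3)} .
\]
The union bound over $z$ gives $m^{-2}$, which is at most $1/(4m)$ for $m\ge4$.
\end{proof}

The same proof covers any bounded kernel $\kappa(\|u\|)$ of integral one, with $\kappa$
nonincreasing and zero beyond $1$. Use
$N_z=\sum_i\kappa(\|X_i'-z\|/h_m+1/m)/\kappa(0)$, replace $v_d$ by $1/\kappa(0)$ in $W$ and
$c_1$, and note that $\int\kappa(\|u\|+1/m)\,du=1-O(1/m)$.

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:lb}}

\begin{proof}
\textbf{Construction:}
We build the support in $[-\ell,\ell]^d$, for large $\ell$, and shrink it afterwards. Fix a
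smooth $s:\R\to[0,1]$ with $s=0$ on $(-\infty,0]$, $s=1$ on $[1,\infty)$ and $s'>0$ in
between. Write $x=(y,t)\in\R^{d-1}\times\R$. Let $\theta=(1-1/\Lambda_0)/2$,
$H=\theta\ell$, $J=4\mathbb Z^{d-1}\cap[3-\ell,\ell-3]^{d-1}$ and
$q=|J|\sim(\ell/2)^{d-1}$. For $\omega\in\{-1,1\}^J$ define
\begin{gather*}
u(t)=2s(t-H)-2s(-t-H),\qquad g(y)=\sum_{j\in J}\omega_js(2-\|y-j\|),\qquad
w_i(x)=3s(|x_i|-\ell+1),\\
F_\pm=\pm(u+g)-\sum_{i=1}^dw_i,\qquad S^\pm=\{F_\pm\ge1/2\},\qquad S^\omega=S^+\cup S^- .
\end{gather*}
The columns $Z_j=\{(y,t):\|y-j\|<2\}$ are disjoint, and $w_1,\dots,w_{d-1}$ vanish on
them. In particular $|u+g|\le3$, so $S^\omega\subseteq[-\ell,\ell]^d$. Since
$F_++F_-\le0$, the compact sets $S^+$ and $S^-$ are disjoint.

Each of them is connected. The function $u-w_d$ of $t$ is nondecreasing up to $H+1$ and
nonincreasing afterwards, so any point of $S^+$ can be moved vertically within $S^+$ to
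height $H+1$. Now move $y$ straight to $0$. While $y\notin[1-\ell,\ell-1]^{d-1}$ we have
$g=0$, so $F_+$ does not decrease. After that $F_+=2+g\ge1$. The argument for $S^-$ is
symmetric.

\textbf{Condition number:}
The gradients and Hessians of $F_\pm$ are bounded in norm by some $C=C(d)$. Suppose that
$F_+(z)=1/2$. One of the $d+2$ summands $u,g,-w_1,\dots,-w_d$ is then at distance at least
$1/(2d+4)$ from the integers. Near $z$ this summand has the form $k\,s(\psi)$, with
$|k|\in\{1,2,3\}$ and $\|\nabla\psi\|=1$. So $s(\psi)$ is at least $1/(6d+12)$ from both
$0$ and $1$, and the summand has gradient of norm at least some $c'=c'(d)>0$. The gradients
of the summands are orthogonal, because any two summands either depend on different
coordinates or never vary at the same point. Thus $\|\nabla F_+(z)\|\ge c'$.

Let $\nu$ be the direction of $\nabla F_+(z)$ and $r=\min(c',1/2)/C$. For
$x\in B(z\pm r\nu,r)$ we have $\pm\langle x-z,\nu\rangle>\|x-z\|^2/(2r)$, so Taylor's
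theorem gives
\[
\pm\big(F_+(x)-1/2\big)>\Big(\frac{c'}{2r}-\frac C2\Big)\|x-z\|^2\ge0 .
\]
Also $F_-(x)\le-F_+(x)<2rC-1/2\le1/2$. So one ball lies in $S^\omega$ and the other misses
it. The same holds where $F_-=1/2$. Hence $S^\omega$ is a compact domain with condition
number at least $r$.

\textbf{Scaling:}
Flipping $\omega_j$ reflects $S^\omega\cap Z_j$ in $t$ and changes nothing else. So
$V=\Leb(S^\omega)$ does not depend on $\omega$, and all $q$ columns meet $S^\omega$ in the
same volume. The set $S^\omega$ contains all points of $[1-\ell,\ell-1]^d$ with
$|t|\ge H+1$, and $1-\theta>1/\Lambda_0$. Hence $(2\ell)^d/\Lambda_0\le V\le(2\ell)^d$ for
large $\ell$. Scale everything by $(\Lambda_0V)^{-1/d}$ and translate it into the unit
cube, keeping the same names. The support now has volume $1/\Lambda_0$ and condition number
at least $r\Lambda_0^{-1/d}/(2\ell)$. Choose $\ell$ so that this last quantity equals
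$c_5n^{-1/(d-1)}$. Then $q\asymp n$.

Let $X$ be uniform on $S^\omega$, let $f=\pm M$ on $S^\pm$ and $f=0$ elsewhere, and let
$Y-f(X)$ be any fixed centered noise of variance at most $\sigma^2$, independent of $X$.
Since $\alpha>0$, a curve that leaves $S^\omega$ has infinite cost. So A1 holds and the
distribution belongs to $\cP$.

\textbf{Risk:}
In the original coordinates let $T_j=\{\|y-j\|\le1,\ |t|\le H\}\subset Z_j$. This set lies
in $S^\omega$ for every $\omega$, and $f=M\omega_j$ on it. With probability at least
$(1-1/q)^n$ no labeled point falls in $Z_j$, and on this event the sample has the same law
for both signs of $\omega_j$. Any number has average squared distance at least $M^2$ from
$M$ and $-M$. Averaging the risk of a supervised estimator over all $\omega$ therefore
gives at least
\[
M^2\Big(1-\frac1q\Big)^n\sum_{j\in J}P(T_j)\ \ge\
M^2\Big(1-\frac1q\Big)^n\,\frac{2\theta\ell\,v_{d-1}q}{(2\ell)^d}.
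\]
The last fraction tends to $\theta v_{d-1}/4^{d-1}$, and $(1-1/q)^n$ is bounded away from
$0$ because $q\asymp n$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:cv}}

\begin{proof}
Condition on the training data, so that the candidates are fixed functions. For a candidate
$g$ put $\Delta=g(X)-f(X)$, so that $|\Delta|\le2M$ and $\E\Delta^2=\cE(g)$. Let
$\hat\cE(g)$ be the validation average of $(Y-g(X))^2-(Y-f(X))^2=\Delta^2-2\xi\Delta$, and
let $t'=t-2t^2\sigma^2\in(0,t]$. Integrating out $\xi$ and using $e^{-x}\le1-x+x^2/2$ for
$x\ge0$, we get
\[
\E e^{-t(\Delta^2-2\xi\Delta)}=\E e^{-t'\Delta^2}
\le1-(t'-2t^2M^2)\cE(g)\le e^{-t(1-a)\cE(g)} .
\]
Thus $U_g=(1-a)\cE(g)-\hat\cE(g)$ satisfies $\E e^{ntU_g}\le1$. By Jensen's inequality,
\[
\E\max_gU_g\le\frac1{nt}\log\sum_g\E e^{ntU_g}\le\frac{\log(|\mathcal A||\mathcal H|)}{nt}.
\]
The selected candidate minimizes $\hat\cE$, so for every $h$ and $\alpha$,
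\[
(1-a)\,\cE(\hat f_{\hat h,\hat\alpha})\le\hat\cE(\hat f_{h,\alpha})+\max_gU_g .
\]
Taking expectations, first over the validation data and then over the training data, gives
the result.
\end{proof}

\end{document}
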